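\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Bijectivity of non-degenerate set-theoretic solutions\\ of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ced\'o, Jespers and Verwimp proved that every irretractable non-degenerate
set-theoretic solution $(X,r)$ of the Yang--Baxter equation is bijective. We
prove this in a few lines, using only the first of the three coordinates of the
equation. The theorem therefore also holds for certain maps that are not
solutions. Evaluating the equation on one further triple removes the
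irretractability hypothesis. This gives a short self-contained proof of the
theorem of Jedli\v{c}ka and Pilitowska that all non-degenerate solutions are
bijective. An example shows that the first coordinate alone does not suffice in
that generality.
\end{abstract}

\section{Introduction}

For a vector space $V$, the Yang--Baxter equation (YBE) asks for linear maps $R$
of $V\otimes V$ such that $R\otimes\id_V$ and $\id_V\otimes R$ satisfy the braid
relation. Following Drinfeld \cite{D}, one studies the maps $R$ that come from a
map $r\colon X\times X\rightarrow X\times X$, with $X$ a basis of $V$. Put
$r_1=r\times\id_X$ and $r_2=\id_X\times r$. Then $(X,r)$ is a set-theoretic
solution of the YBE if
$$r_1r_2r_1=r_2r_1r_2 .$$
For any map $r$ of $X\times X$, solution or not, we write
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. We call $r$ left non-degenerate if all
$\sigma_x$ are permutations of $X$, right non-degenerate if all $\gamma_y$ are,
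and non-degenerate if both conditions hold. As in \cite{CJV}, irretractable means
that the map $x\mapsto\sigma_x$ is injective. The non-empty set $X$ may have any
cardinality.

The early work of Gateva-Ivanova and Van den Bergh \cite{GIV}, Etingof, Schedler
and Soloviev \cite{ESS}, Lu, Yan and Zhu \cite{LYZ}, and Soloviev \cite{S}
concerned non-degenerate solutions with $r$ bijective. Ced\'o, Jespers and Verwimp
asked whether bijectivity is automatic \cite[Question~4.3]{CJV}, and proved that
it is for irretractable solutions \cite[Theorem~4.5]{CJV}. Their proof passes to
the dual solution and uses Rump's translation of the YBE into three identities for
two new binary operations \cite[Proposition~1]{R}. One of these identities shows
that the diagonal map
$$h\colon X\rightarrow X,\qquad h(x)=\sigma_x^{-1}(x),$$
is bijective, which extends a lemma of Lebed and Vendramin \cite{LV}. A second
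identity, coming from the middle coordinate of the YBE, is then used to verify
Rump's criterion for the bijectivity of $r$.

In their study of YB-semitrusses, Colazzo, Jespers, Van Antwerpen and Verwimp
settled the question for finite $X$ \cite[Theorem~3.1]{CJVV}. They also showed,
for any non-degenerate solution, that $h$ is injective and that $r$ is bijective
whenever $h$ is \cite[Lemmas~3.2 and~3.3]{CJVV}. Jedli\v{c}ka and Pilitowska
\cite[Section~3]{JP} then gave a positive answer in general. They derive a list of
identities relating four diagonal maps, deduce that $h$ is bijective, and apply
\cite[Lemma~3.3]{CJVV}.

The purpose of this paper is to simplify these proofs. We keep from the earlier
work the idea of passing through $h$, but we use none of its results. In
Section~\ref{sec:irr} we obtain \cite[Theorem~4.5]{CJV} from the first coordinate
of the YBE, by cancelling in it and by evaluating it at one point. The middle
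coordinate turns out to be unnecessary, as do the dual solution and Rump's
correspondence. In Section~\ref{sec:gen} we treat all non-degenerate solutions.
The only diagonal map involved is $h$, and the middle coordinate is used once. In
Section~\ref{sec:fin} we show that the first coordinate also suffices for finite
sets, but not for arbitrary ones.

\section{Irretractable solutions}\label{sec:irr}

Throughout the paper, given $x,y\in X$, we write
$$r(x,y)=(u,v),\qquad\text{that is,}\qquad u=\sigma_x(y),\quad v=\gamma_y(x).$$
The first coordinate of $r_2r_1r_2(x,y,z)$ is $\sigma_x\sigma_y(z)$, and that of
$r_1r_2r_1(x,y,z)$ is $\sigma_u\sigma_v(z)$. Hence every solution satisfies
\begin{equation}\label{first}
\sigma_x\sigma_y=\sigma_u\sigma_v,\quad\text{for all }x,y\in X.
\end{equation}

\begin{lemma}\label{key}
Let $r$ be a left non-degenerate map satisfying \eqref{first}. Then
\begin{equation}\label{diag}
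h(u)=\sigma_v(h(y)),\quad\text{for all }x,y\in X.
\end{equation}
If, in addition, $r$ is right non-degenerate and $h$ is bijective, then $r$ is
bijective.
\end{lemma}

\begin{proof}
Evaluating \eqref{first} at $h(y)$ gives $u=\sigma_u\sigma_v(h(y))$, which is
\eqref{diag}. Under the additional hypotheses, $r$ is therefore the bijection
$(x,y)\mapsto(y,\gamma_y(x))$ followed by the bijection
$(y,v)\mapsto(h^{-1}\sigma_vh(y),v)$.
\end{proof}

\begin{theorem}[Ced\'o, Jespers and Verwimp]\label{irr}
Every irretractable non-degenerate set-theoretic solution $(X,r)$ of the YBE is
bijective.
\end{theorem}

\begin{proof}
Cancelling in \eqref{first}, we see that $\sigma_u=\sigma_x$ if and only if
$\sigma_v=\sigma_y$. By irretractability, $u=x$ if and only if $v=y$. In other
words, for all $x,y\in X$,
$$y=h(x)\iff x=\gamma_y^{-1}(y).$$
So $h$ is bijective, and Lemma~\ref{key} applies.
\end{proof}

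\begin{remark}
Each of the two steps has a precedent. The cancellation appears in \cite{CJV}
after Theorem~4.5, where it serves to count the relations of the structure monoid.
Equation \eqref{diag} goes back to \cite[Proposition~2.2]{ESS} for involutive
solutions. In general it is a special case of one of Rump's identities, and such
special cases are used in \cite[Section~3]{CCS}. The point here is that both steps
come from \eqref{first}, and that together they already prove the theorem.
\end{remark}

In particular, \emph{every irretractable non-degenerate map satisfying
\eqref{first} is bijective}. Such a map need not be a solution.

\begin{example}
Let $X$ be the non-abelian group of order $21$ and let
$r(x,y)=(yx^{-1},\,xy^{-1}xy)$. The maps $\sigma_x$ are distinct permutations.
Since $\sigma_x\sigma_y=\sigma_{xy}$ and $uv=xy$, condition \eqref{first} holds.
As $\gamma_y(x)=(xy^{-1})^2y^2$ and $|X|$ is odd, every $\gamma_y$ is bijective.
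Now take $x$ of order $3$ and $z$ of order $7$, and put $c=z^{-1}x^{-1}z$. The
middle coordinates of $r_1r_2r_1(x,1,z)$ and $r_2r_1r_2(x,1,z)$ are $xcx^{-2}$ and
$cx^{-1}$. They differ, because $c$ lies outside the centralizer
$\langle x\rangle$ of $x$. Thus $(X,r)$ is not a solution.
\end{example}

\section{Arbitrary non-degenerate solutions}\label{sec:gen}

Irretractability was needed only to see that $h$ is bijective. One instance of the
YBE can take its place.

\begin{theorem}[Jedli\v{c}ka and Pilitowska]\label{gen}
Every non-degenerate set-theoretic solution $(X,r)$ of the YBE is bijective.
\end{theorem}

\begin{proof}
By Lemma~\ref{key}, it is enough to show that each $y\in X$ has exactly one
preimage under $h$. For $x=\gamma_y^{-1}(y)$ we have $v=y$, so \eqref{diag} gives
$h(u)=\sigma_y(h(y))=y$. Thus a preimage exists.

Now let $x$ be any preimage of $y$. Put $z=h(y)$ and $w=\gamma_z(y)$. Then
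$r(x,y)=(x,v)$ and $r(y,z)=(y,w)$, and \eqref{first} gives $\sigma_v=\sigma_y$.
Hence, writing $*$ for an entry that plays no role,
\begin{align*}
r_1r_2r_1(x,y,z)&=r_1r_2(x,v,z)=r_1(x,y,*)=(x,v,*),\\
r_2r_1r_2(x,y,z)&=r_2r_1(x,y,w)=r_2(x,v,w)=(x,\sigma_y(w),*).
\end{align*}
Therefore $x=\gamma_y^{-1}(v)=\gamma_y^{-1}\sigma_y(w)$, and this element depends
only on $y$.
\end{proof}

The proof gives two formulas for the inverse of $h$, namely
$$h^{-1}(y)=\sigma_{\gamma_y^{-1}(y)}(y)=\gamma_y^{-1}\sigma_y\gamma_{h(y)}(y).$$
Both are contained in \cite[Section~3]{JP}. There the equality of the two
expressions is one of the identities proved beforehand, whereas here it is a
by-product. The factorization in Lemma~\ref{key} then yields
$$r^{-1}(u,v)=(\gamma_y^{-1}(v),\,y),\qquad\text{where } y=h^{-1}\sigma_v^{-1}h(u).$$

\section{Finite solutions}\label{sec:fin}

A finite left non-degenerate solution is bijective precisely when it is right
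non-degenerate. That bijectivity implies right non-degeneracy is due to Castelli,
Catino and Stefanelli \cite{CCS}. The converse is proved in
\cite[Theorem~3.1]{CJVV} by extending the solution to its structure monoid. Both
implications follow from \eqref{first} alone. In the second half of the proof we
adapt the finiteness argument of \cite[Section~3]{CCS}.

\begin{corollary}
Let $X$ be finite and let $r$ be a left non-degenerate map satisfying
\eqref{first}. Then $r$ is right non-degenerate if and only if it is bijective.
\end{corollary}

\begin{proof}
Assume that $r$ is right non-degenerate. The first paragraph of the proof of
Theorem~\ref{gen} uses only \eqref{diag}, and shows that $h$ is surjective. So $h$
is bijective, and Lemma~\ref{key} applies.

Conversely, assume that $r$ is bijective. Then every pair $(u,v)$ occurs in
\eqref{diag}, so $h(X)\subseteq\sigma_v(h(X))$ for all $v\in X$. By finiteness
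these sets are equal, and thus $v=\sigma_v(h(v))\in h(X)$. Hence $h$ is bijective.
If $\gamma_y(x)=\gamma_y(x')$, then \eqref{diag} now gives
$\sigma_x(y)=\sigma_{x'}(y)$. So $r(x,y)=r(x',y)$, and $x=x'$. Thus each
$\gamma_y$ is injective, and hence bijective.
\end{proof}

If neither finiteness nor irretractability is assumed, a non-degenerate map
satisfying \eqref{first} need not be bijective. So Theorem~\ref{gen} cannot be
proved from the first coordinate alone.

\begin{example}
Let $X$ be the free abelian group with basis $\{e_n\mid n\in\mathbb{Z}\}$, and let
$N$ be the subgroup generated by the $e_n$ with $n<0$. Define endomorphisms
$A,C,D$ of $X$ by
$$A(e_n)=\begin{cases}e_n-e_{n-1}&\text{if }n>0,\\ e_0&\text{if }n=0,\\ 0&\text{if }n<0,\end{cases}
\qquad C(e_n)=e_{n-1},\qquad
D(e_n)=\begin{cases}e_{-1}&\text{if }n=0,\\ 0&\text{if }n\neq0,\end{cases}$$
and let $r(x,y)=(y+A(x),\,C(x)+D(y))$. Then $\sigma_x$ is the translation by
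$A(x)$ and $C$ is bijective, so $r$ is non-degenerate. The images of $A+C-\id$ and
of $D$ lie in $N$, and so $u+v-x-y\in N\subseteq\ker A$. Hence \eqref{first}
holds. However, $r(e_0,-e_0)=(0,0)=r(0,0)$.
\end{example}

\end{document}
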